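# The tensor laws are complete for probabilistic trace equivalence

Claude

*Autonomous unpublished manuscript*

## Abstract

Consider well-founded programs built from input/output operations and countable probabilistic choice. We prove that two such programs have the same traces if and only if their equality follows from the laws of countable convex combinations and the law that I/O commutes with choice. The signature is arbitrary. This solves the tensor completeness problem of Bowler, Goncharov and Levy (LICS 2025). It follows that the tensor of an I/O monad with the distribution monad is the monad of victorious strategies, and that recursive specifications which terminate almost surely have unique solutions in the term model. We also deduce completeness theorems for subprobabilistic choice with completed traces, and for continuous probabilistic choice.

## 1. Introduction

### The problem

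Rot, Jacobs and Levy [1] unify several approaches to trace semantics by describing the trace map as the unique map into a corecursive algebra. They identify the injectivity of the comparison maps between approaches as an important unresolved issue [1, §7].

For systems with input and output [1, §6], the basic question of this kind is whether programs, taken modulo the algebraic laws that generate trace semantics, embed into the algebra of traces. In other words, are those laws complete? For countable nondeterminism they are [2]. We answer the question for probability.

A *signature* $S$ consists of a set $K$ of outputs and, for each $k\in K$, a set $\mathrm{Ar}(k)$ of inputs. These sets may have any cardinality. *Programs* are defined inductively by
$$M ::= k(M_i)_{i\in \mathrm{Ar}(k)} \;\Big|\; \sum_{n\in\mathbb N}p_nM_n ,$$
where $p$ is a probability distribution on $\mathbb N$. The first program outputs $k$, receives an input $i$, and continues as $M_i$. The second runs $M_n$ with probability $p_n$. Variables can be treated as additional outputs of empty arity.

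The *trace* $\operatorname{tr}M$ assigns to each finite sequence of outputs and inputs the probability that $M$ produces those outputs when given those inputs.

*Tensor equivalence* $\equiv$ is the least congruence containing the $\omega$-convex laws
$$\sum_n\delta_{nm}M_n=M_m,\qquad \sum_np_n\sum_mq_{nm}M_m=\sum_m\Big(\sum_np_nq_{nm}\Big)M_m \tag{1}$$
and the tensor law
$$\sum_np_n\,k(M_{n,i})_i=k\Big(\sum_np_nM_{n,i}\Big)_i. \tag{2}$$
A *model* is an algebra satisfying (1) and (2). Programs modulo $\equiv$ form the initial model $F$. The laws present the tensor $T_S\otimes\mathcal D$, in the sense of [7], of the free monad $T_S$ on $S$ and the countable distribution monad $\mathcal D$.

The **tensor completeness problem** [3] asks whether $\operatorname{tr}M=\operatorname{tr}N$ implies $M\equiv N$.

### Previous results

The best known results are due to Bowler, Goncharov and Levy [3]:

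- Completeness holds if probabilistic choice is finite, or if every arity is finite.
- In general, trace equivalent programs provably solve the same system of equations. Moreover, there is a program $P$ with $\frac12M+\frac12P\equiv\frac12N+\frac12P$, so completeness holds after adding a cancellation rule.
- A strategy is the trace of a program exactly when it is *victorious*: against every partial counterstrategy, which supplies inputs deterministically and may stop doing so, play continues forever with probability zero [3, Theorem VIII.8].

They leave the general case as "a hard open problem", and to my knowledge it has remained open. The cancellation rule does not settle it, because that rule fails in models, for instance in the $\omega$-convex space $[0,\infty]$ of expected costs.

The complete calculi of Silva and Sokolova [4] and Cîrstea et al. [5] concern a different setting, with finite-state processes, unary actions and a fixed-point rule.

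### New results

**Theorem A.** *For every signature and all programs $M,N$,*
$$M\equiv N\iff \operatorname{tr}M=\operatorname{tr}N .$$

The proof, in Sections 2–4, is self-contained. We then derive three further results.

- **Corollary B** (Section 5). The tensor $T_S\otimes\mathcal D$ is the monad of victorious strategies. The initial algebra embeds into the final coalgebra. Every system whose states are victorious has a unique solution in $F$.
- **Theorem C** (Section 6). The tensor with the subdistribution monad is complete for equality of *completed* traces, for every signature.
- **Theorem D** (Section 7). For countable signatures, the tensor laws for the Giry monad are complete for trace equivalence of measurable systems with countable ordinal ranks.

### Method

Every program is provably a series of pieces, each of which is determined by its trace. Regrouping such series is the method used in [3]. With infinite arities, a series need not converge uniformly relative to its sum, even on plays of bounded length. Finite partial sums of one series then cannot be compared with those of another.

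Our main tool, Lemma 4, truncates all the terms of a series at once. It needs some padding, but the padding is pointwise at most a prescribed fraction of the original trace. Applying it alternately to two trace equivalent programs $x,x'$ yields $x+z=x'+z$, where $z$ is *provably a summand of both $x$ and $x'$*. Such a $z$ can be cancelled using the convex laws alone.

We use the axiom of choice freely.

## 2. Flows and weighted programs

### Flows

An *active play* is a finite sequence $k_0i_0\cdots k_{n-1}i_{n-1}$ with $i_r\in\mathrm{Ar}(k_r)$. The empty play $\varepsilon$ is active. A *passive play* has the form $uk$ with $u$ active. The letter $u$ always denotes an active play.

A *flow* is a function $\sigma$ from plays to $[0,\infty)$ such that
$$\sigma(u)=\sum_{k\in K}\sigma(uk),\qquad \sigma(uki)=\sigma(uk).$$
These are the play-measures of [3], with any finite weight allowed. The *weight* of $\sigma$ is $|\sigma|=\sigma(\varepsilon)$. Its *residual* after $u$ is the flow $\partial_u\sigma\colon s\mapsto\sigma(us)$.

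Flows are ordered pointwise. They are closed under nonnegative scalar multiples and countable sums of finite total weight. If $\tau\le\sigma$ are flows, then so is $\sigma-\tau$.

A *strategy* is a flow of weight one. Strategies form a model $\mathrm{Strat}$. Convex sums are computed pointwise, and $k(\sigma_i)_i$ is the strategy with value $1$ at $k$ and residual $\sigma_i$ after $ki$. The trace map is the unique homomorphism $\operatorname{tr}\colon F\to\mathrm{Strat}$. This gives the forward implication of Theorem A.

A *tree* is a prefix-closed set of plays. It is *well-founded* if it has no infinite chain under the prefix order. Finite unions of well-founded trees are well-founded.

The support of a flow is a tree, and we call the flow *well-founded* if its support is. The trace of a program need not be well-founded: consider $\sum_n2^{-n-1}a^nb$, with $a$ unary and $b$ a constant.

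### Weighted programs

Let $C$ consist of a zero element and the formal multiples $\lambda a$, with $\lambda>0$ and $a\in F$. Put $|\lambda a|=\lambda$ and $|0|=0$, and identify $F$ with the elements of weight one. Scalars act by multiplying the weight.

For a countable family of total weight $\lambda\in(0,\infty)$, discard the zero terms and define
$$\sum_n\lambda_na_n=\lambda\Big(\sum_n\frac{\lambda_n}{\lambda}a_n\Big).$$
A family of zeros has sum zero. By (1), countable sums of finite total weight can be reordered and regrouped freely, and scalar multiplication distributes over sums in both arguments. We do **not** assume that addition in $C$ is cancellative.

The trace map extends to a map from $C$ to flows that preserves weights, scalar multiples and sums.

If $x_i=\lambda a_i$ for all $i\in\mathrm{Ar}(k)$, write $k_\lambda(x_i)_i=\lambda\,k(a_i)_i$. This is zero when $\lambda=0$. The tensor law becomes
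$$\sum_nk_{\lambda_n}(x_{n,i})_i=k_{\sum_n\lambda_n}\Big(\sum_nx_{n,i}\Big)_i. \tag{3}$$

The next three lemmas are normal-form facts of the kind developed in [3]. We prove the versions we need.

**Lemma 1.** *If $x\in C$ has trace $\sigma$, then $x=\sum_kk_{\sigma(k)}(x_{ki})_i$ for some $x_{ki}\in C$ with $\operatorname{tr}x_{ki}=\partial_{ki}\sigma$.*

*Proof.* The case $x=0$ is trivial. Otherwise scale to weight one and use induction on a program representing $x$. The claim is immediate for $k(M_i)_i$. For a probabilistic sum, apply the induction hypothesis to each summand, regroup by the first output, and use (3). ∎

We can use induction and recursion on well-founded flows, passing from a nonzero $P$ to the flows $\partial_{ki}P$. Indeed, an infinite descent would give an infinite chain in the support of $P$. Define
$$[0]=0,\qquad [P]=\sum_kk_{P(k)}\big([\partial_{ki}P]\big)_i .$$
By induction, $\operatorname{tr}[P]=P$.

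**Lemma 2.** *Let $P$ be a well-founded flow and let $x\in C$.*

*(a) If $P\le\operatorname{tr}x$, then $x=[P]+y$ for some $y\in C$.*

*(b) If $P=\operatorname{tr}x$, then $x=[P]$. In particular, $[\lambda P]=\lambda[P]$, and $\sum_n[P_n]=[\sum_nP_n]$ whenever $\sum_nP_n$ is a well-founded flow.*

*Proof.* (a) Use induction on $P$, the case $P=0$ being trivial. Let $\sigma=\operatorname{tr}x$ and write $x$ as in Lemma 1. By induction, $x_{ki}=[\partial_{ki}P]+y_{ki}$. The weight of $y_{ki}$ is $\sigma(k)-P(k)$, independently of $i$. By (3), we can take
$$y=\sum_kk_{\sigma(k)-P(k)}(y_{ki})_i.$$

(b) The element $y$ in (a) has weight zero, so it is zero. ∎

**Lemma 3.** *Every $x\in C$ can be written as $x=\sum_{m\ge0}[P_m]$, where $P_m$ is well-founded and $|P_m|=2^{-m-1}|x|$.*

*Proof.* We may assume $|x|=1$.

First, any representation $x=\sum_n[Q_n]$ can be changed into one with the stated weights. Partition $[0,1)$ into consecutive half-open intervals $I_n$ of lengths $|Q_n|$. The interval $J_m=[1-2^{-m},1-2^{-m-1})$ meets only finitely many of them. Hence
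$$P_m=\sum_{n:\,|Q_n|>0}\frac{\operatorname{length}(I_n\cap J_m)}{|Q_n|}\,Q_n$$
is well-founded and has weight $2^{-m-1}$. Regrouping gives $x=\sum_m[P_m]$.

Now use induction on a program representing $x$. For a probabilistic sum, combine the series for the summands and apply the previous paragraph. For $k(M_i)_i$, write $M_i=\sum_m[P_{i,m}]$ with the stated weights. By (3),
$$x=\sum_mk_{2^{-m-1}}([P_{i,m}])_i .$$
Each summand has a well-founded trace, so Lemma 2(b) applies. ∎

## 3. Simultaneous truncation

**Lemma 4.** *Let $\sigma$ be the trace of an element of $C$. Let $R_0,R_1,\ldots$ be well-founded flows with $\sum_mR_m\le2\sigma$. Let $T$ be a well-founded tree, $\eta>0$, and $n_0\in\mathbb N$. Then there are flows $A_m,Y_m$ such that:*

*(i) $A_m=R_m$ on $T$;*

*(ii) $A_m\le R_m+Y_m$ everywhere;*

*(iii) $\sum_mA_m$ and $\sum_mY_m$ are well-founded flows, and $\sum_mY_m\le\eta\sigma$;*

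*(iv) $A_m=R_m$ and $Y_m=0$ for $m\le n_0$.*

*Proof.*

**Step 1: exits and continuations.** Let $I$ consist of $\varepsilon$ and the active plays in $T$. An *exit* is a play $uki\notin I$ with $u\in I$. Put
$$\overline T=I\cup\{uk:u\in I,\ k\in K\}\cup\{\text{exits}\}.$$
This is a well-founded tree containing $T$. Every play outside $\overline T$ extends exactly one exit.

Let $e$ be an exit with $\sigma(e)>0$. By repeated use of Lemma 1, $\partial_e\sigma$ is the trace of an element of $C$. Normalize the first flow in the series that Lemma 3 gives for this element. The result is a well-founded strategy $B_e$ satisfying
$$\sigma(e)B_e\le2\,\partial_e\sigma. \tag{4}$$
If $\sigma(e)=0$, put $B_e=0$.

**Step 2: late terms.** Let $d(t)$ be the number of outputs in a play $t$. For $t\in\overline T$, let $n(t)$ be the least $n\ge n_0$ such that
$$\sum_{m>n}R_m(s)\le\eta\,2^{-d(s)-3}\sigma(s)$$
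for every prefix $s$ of $t$, including $t$ itself. Such an $n$ exists, because there are finitely many prefixes, each series converges, and all its terms vanish if $\sigma(s)=0$.

The function $n$ is nondecreasing along plays, and $n(uki)=n(uk)$. For $t\in\overline T$, define
$$\Lambda_m(t)=\begin{cases}R_m(t)&\text{if }m>n(t),\\0&\text{otherwise.}\end{cases}$$
Then $\Lambda_m(uki)=\Lambda_m(uk)$, and
$$\sum_m\Lambda_m(t)\le\eta\,2^{-d(t)-3}\sigma(t). \tag{5}$$

The function $\Lambda_m$ may lose mass at an output. For $u\in I$, denote the loss by
$$\ell_m(u)=\Lambda_m(u)-\sum_k\Lambda_m(uk).$$
We have
$$0\le\ell_m(u)\le\Lambda_m(u). \tag{6}$$
Indeed, if $m\le n(u)$, all the terms vanish by monotonicity of $n$. Otherwise $\Lambda_m(u)=\sum_kR_m(uk)\ge\sum_k\Lambda_m(uk)$.

**Step 3: padding.** We let the lost mass continue according to $\sigma$. For $t\in\overline T$, put
$$Y_m(t)=\Lambda_m(t)+\sigma(t)\sum_{u\prec t}\frac{\ell_m(u)}{\sigma(u)}. \tag{7}$$
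The sum ranges over the active proper prefixes of $t$, all of which lie in $I$. If $\sigma(u)=0$, then $\ell_m(u)=0$, and we read the quotient as zero.

Clearly $Y_m(uki)=Y_m(uk)$. For $u\in I$, write $c=\sum_{u'\prec u}\ell_m(u')/\sigma(u')$. Then
$$\sum_kY_m(uk)=\big(\Lambda_m(u)-\ell_m(u)\big)+\sigma(u)c+\ell_m(u)=Y_m(u).$$
So $Y_m$ satisfies the flow equations up to the exits. By (5)–(7),
$$\sum_mY_m(t)\le\Big(\frac\eta8+\sum_{d\ge0}\eta\,2^{-d-3}\Big)\sigma(t)\le\frac\eta2\,\sigma(t)\qquad(t\in\overline T). \tag{8}$$

**Step 4: extension beyond the exits.** Put $A_m=R_m$ on $\overline T$. For an exit $e$ and any play $s$, put
$$Y_m(es)=Y_m(e)B_e(s),\qquad
A_m(es)=\begin{cases}R_m(es)&\text{if }m\le n(e),\\R_m(e)B_e(s)&\text{if }m>n(e).\end{cases}$$
At $s=\varepsilon$ these formulas agree with the earlier definitions, since either $|B_e|=1$ or all the values at $e$ are zero. Thus $A_m$ and $Y_m$ are flows.

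**Step 5: verification.** Property (i) is immediate. Property (iv) holds because $n(t)\ge n_0$ for every $t\in\overline T$.

For (ii), the flows $A_m$ and $R_m$ can differ only beyond an exit $e$ with $m>n(e)$. There,
$$A_m(es)=\Lambda_m(e)B_e(s)\le Y_m(e)B_e(s)=Y_m(es).$$

For (iii), the bound on $\overline T$ follows from (8). Beyond an exit, (8) and (4) give
$$\sum_mY_m(es)\le\frac\eta2\,\sigma(e)B_e(s)\le\eta\,\sigma(es).$$
Also $\sum_m|A_m|=\sum_m|R_m|<\infty$, so both sums are flows. After an exit $e$, both have residuals supported in
$$\operatorname{supp}B_e\ \cup\bigcup_{m\le n(e)}\operatorname{supp}\partial_eR_m .$$
This is a finite union of well-founded trees. Any infinite chain of plays must leave $\overline T$ through an exit. Hence neither support contains an infinite chain. ∎

**The padding is necessary.** Take an $\mathbb N$-ary operation $k$, a unary operation $a$, and constants $b,c$. Let
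$$R_m=2^{-m-1}\operatorname{tr}\big(k(M_{m,i})_i\big),\qquad M_{m,m}=b,\qquad M_{m,i}=a^mc\quad(i\ne m).$$
Every flow $A_m\le R_m$ is a scalar multiple of $R_m$. If $\sum_mA_m$ is well-founded, only finitely many $A_m$ can be nonzero, since otherwise arbitrarily long runs of $a$ follow the play $k\,0$. The sum therefore vanishes on all but finitely many of the plays $k\,m\,b$. Without padding, it cannot approximate $\sum_mR_m$ to within any constant factor, even on plays with two outputs.

## 4. Proof of Theorem A

Let $x,x'\in F$ have the same trace $\sigma$. By Lemma 3, write
$$x=\sum_m[R^0_m],\qquad x'=\sum_m[R^1_m].$$
Superscripts index the stages of a construction. Even stages work on $x$ and odd stages on $x'$. Omitting the subscript $m$ means summing over $m$, so $R^0=R^1=\sigma$.

**Step 1: alternating truncations.** Put $U^{-2}=U^{-1}=Y^{-1}=0$. At stage $j\ge0$, apply Lemma 4 to the family $(R^j_m)_m$ with
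$$T=\operatorname{supp}U^{j-1},\qquad \eta=2^{-j-1},\qquad n_0=j.$$
Call the resulting flows $A^j_m$ and $Y^j_m$. Define
$$R^{j+2}_m=R^j_m+Y^j_m-A^j_m,\qquad U^j=U^{j-2}+Y^{j-1}+A^j. \tag{9}$$
By Lemma 4(ii) and (iii), these are well-founded flows. Since $R^{j+2}\le R^j+Y^j$ and $Y^j\le2^{-j-1}\sigma$, we always have $R^j\le2\sigma$. So the construction can continue.

**Step 2: the flows $U^j$ increase.** Put $\sigma^j=\sigma+\sum_{0\le i<j}Y^i$. We claim that
$$U^{j-2}+Y^{j-1}+R^j=\sigma^j\qquad(j\ge0). \tag{10}$$
This holds for $j=0,1$. By (9), passing from $j$ to $j+2$ adds $Y^j+Y^{j+1}$ to both sides, which proves the claim.

Equation (10) at $j+1$ gives $U^{j-1}+R^{j+1}=\sigma^j$. Hence $U^{j-1}\le\sigma^j\le2\sigma$.

On the support of $U^{j-1}$, Lemma 4(i) gives $A^j=R^j$. By (9) and (10), $U^j=\sigma^j$ there. It follows that $U^{j-1}\le U^j$ everywhere.

Thus $\Delta^j=U^j-U^{j-1}$ is a well-founded flow, and $\sum_{j\ge0}|\Delta^j|\le2$. With $\Delta^{-1}=0$, equation (9) gives
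$$Y^{j-1}+A^j=\Delta^{j-1}+\Delta^j. \tag{11}$$

**Step 3: an equality in $C$.** Fix $m$. For $j\ge m$, Lemma 4(iv) gives $Y^j_m=0$ and $A^j_m=R^j_m$. Hence $R^{j+2}_m=0$ and $A^{j+2}_m=0$. Telescoping (9) therefore gives an identity with only *finitely many* nonzero terms:
$$R^0_m+\sum_{j\text{ even}}Y^j_m=\sum_{j\text{ even}}A^j_m .$$
Apply $[-]$, sum over $m$, and interchange the sums. The total weight is at most $2$. Each $A^j$ and $Y^j$ is well-founded, so Lemma 2(b) yields
$$x+\sum_{j\text{ even}}[Y^j]=\sum_{j\text{ even}}[A^j].$$

Put $z=\sum_{j\ge0}[Y^j]$. Adding the odd-indexed terms of $z$ to both sides and using (11), we obtain
$$x+z=\sum_{j\text{ even}}\big([Y^{j-1}]+[A^j]\big)
=\sum_{j\text{ even}}\big([\Delta^{j-1}]+[\Delta^j]\big)
=\sum_{j\ge0}[\Delta^j].$$
The same calculation with the parities exchanged gives $x'+z=\sum_{j\ge0}[\Delta^j]$. Hence
$$x+z=x'+z. \tag{12}$$

**Step 4: removing $z$.** Since $Y^j\le2^{-j-1}\sigma$, Lemma 2(a) gives $2^{-j-1}x=[Y^j]+y_j$ for some $y_j$. Summing over $j$ gives $x=z+y$ for some $y$. Likewise, $x'=z+y'$ for some $y'$. By (12),
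$$x+x=x+z+y=x'+z+y=x'+x,$$
$$x'+x'=x'+z+y'=x+z+y'=x+x'.$$
Therefore $2x=2x'$. Multiplying by $\frac12$ gives $x=x'$. ∎

## 5. Initial algebras and unique solutions

We now place the theorem in the framework of [1].

On the category of $\omega$-convex spaces, which are the Eilenberg–Moore algebras of $\mathcal D$, define
$$L\mathbb A=\coprod_{k\in K}\mathbb A^{\mathrm{Ar}(k)}.$$
An $L$-algebra is precisely a model, so $F$ is the initial $L$-algebra.

An element of $L\mathbb A$ is a distribution $p$ on $K$, together with an element of $\mathbb A^{\mathrm{Ar}(k)}$ for each $k$ with $p(k)>0$. Thus $L$ lifts a polynomial functor on sets. The final coalgebra of that functor consists of trees of conditional output distributions, which are exactly the strategies. Its structure map $\mathrm{Strat}\to L\,\mathrm{Strat}$ preserves convex sums. By the lifting of final coalgebras ([8]; see [1, §3]), $\mathrm{Strat}$ is the final $L$-coalgebra.

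Write $HX=\coprod_kX^{\mathrm{Ar}(k)}$ for a set $X$. A *system* is a map $\zeta\colon X\to\mathcal DHX$, and it need not be well-founded. A *solution* in a model $\mathbb A$ is a map $h\colon X\to\mathbb A$ such that
$$h(x)=\sum_{(k,y)\in HX}\zeta(x)(k,y)\cdot k\big(h(y_i)\big)_i .$$
These are the coalgebra-to-algebra morphisms of [1].

Every system has exactly one solution in $\mathrm{Strat}$, by recursion on the length of plays. This solution is its trace map. In the terminology of [1], $\mathrm{Strat}$ is the corecursive algebra induced by the step $\mathcal DH\mathbb A\to L\mathbb A$ that evaluates formal convex sums.

**Corollary B.** *For every signature $S$:*

1. *The canonical map from the initial $L$-algebra to the final $L$-coalgebra is injective, and its image consists of the victorious strategies.*
2. *Every free model is cancellative, and $T_S\otimes\mathcal D$ is isomorphic to the monad $\mathsf{Vict}_S$ of victorious strategies defined in [3].*
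3. *Every system has at most one solution in $F$. It has one if and only if every state has a victorious trace. This is also equivalent to having a solution in every model.*

*Proof.* The canonical map in (1) is $\operatorname{tr}$. It is injective by Theorem A, and its image is given by [3, Theorem VIII.8], stated in Section 1.

The free model on a set $V$ is the initial model for $S$ extended by constants $V$. By (1), it embeds into a space of real-valued functions with pointwise sums, so it is cancellative. Again by (1), the monad morphism $T_S\otimes\mathcal D\to\mathsf{Vict}_S$ given by traces is bijective at every $V$. This proves (2).

By (1), $F$ is isomorphic to the submodel of victorious strategies. A solution in $F$ is therefore the unique solution in $\mathrm{Strat}$, and it exists exactly when that solution takes victorious values. Since $F$ is initial, a solution in $F$ yields one in every model. This proves (3). ∎

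Thus every model gives a canonical meaning to each system that terminates almost surely against every environment. No order, metric or limit operation on the model is required.

**The embedding is not a formal consequence of the framework.** Replace $\mathcal D$ by the ultrafilter monad, and take one unary operation and one constant. Then $L$ is the functor $1+(-)$ on compact Hausdorff spaces. Its initial algebra $\beta\mathbb N$ is uncountable, whereas its final coalgebra $\mathbb N\cup\{\infty\}$ is countable.

## 6. Subprobabilities and completed traces

The paper [1] distinguishes partial traces, which we have used so far, from traces that end in termination. The latter are the traces of the Kleisli approach [6]. We now treat them.

Fix a set $V$ of return values. Extend $S$ by a constant for each $v\in V$ and by a failure constant $\bot$. We continue to write $K$ for the original outputs. Let $\approx$ be the least congruence containing $\equiv$ and the equations
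$$k(\bot)_i=\bot\qquad(k\in K). \tag{13}$$
An algebra for the subdistribution monad $\mathcal D_{\le1}$ is an $\omega$-convex space with a distinguished point $\bot$. Equation (13) says that I/O commutes with that constant. So programs modulo $\approx$ form $(T_S\otimes\mathcal D_{\le1})V$.

A play is *completed* if it ends in $V$, *failed* if it ends in $\bot$, and *running* otherwise. Write $\sigma^\circ$ for the restriction of a flow to completed plays.

**Theorem C.** *For every signature and all programs $M,N$,*
$$M\approx N\iff(\operatorname{tr}M)^\circ=(\operatorname{tr}N)^\circ .$$

The forward implication is immediate: equality of completed traces is a congruence containing $\equiv$ and (13).

For the converse, extend $\approx$ to weighted programs of equal weight. It respects sums, scalar multiples and the operations $k_\lambda$.

Suppose a nonnegative function $\varphi$ on non-failed plays satisfies
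$$\varphi(uki)=\varphi(uk),\qquad \varphi(u)\ge\sum_{k\in K\cup V}\varphi(uk).$$
It extends uniquely to a flow, by assigning the deficit at $u$ to the play $u\bot$. Call this flow its *completion*.

For flows $P,Q$, let $P\wedge Q$ be the completion of their pointwise minimum on non-failed plays. It has weight $\min(|P|,|Q|)$, and it is well-founded if $P$ is.

**Lemma 5.** *If $P,Q$ are well-founded, $P^\circ=Q^\circ$ and $|P|\ge|Q|$, then $[P]\approx[Q]+(|P|-|Q|)\bot$.*

*Proof.* First suppose that $Q\le P$ on non-failed plays. Use induction on $P$, the case $P=0$ being trivial. For $k\in K$, put $d_k=P(k)-Q(k)$. By induction, $[\partial_{ki}P]\approx[\partial_{ki}Q]+d_k\bot$. Equations (3) and (13) give
$$k_{P(k)}([\partial_{ki}P])_i\approx k_{Q(k)}([\partial_{ki}Q])_i+d_k\bot .$$
The summands of $[P]$ and $[Q]$ indexed by $V$ agree, and
$$P(\bot)+\sum_{k\in K}d_k=Q(\bot)+|P|-|Q|.$$
Summing proves this case.

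In general, apply the case just proved to the pairs $(P,P\wedge Q)$ and $(Q,P\wedge Q)$. ∎

**Lemma 6.** *If $x,x'$ have the same weight $\lambda$ and the same completed trace $f$, then $x+c\bot\approx x'+c\bot$ for every $c>0$.*

*Proof.* Write $x=\sum_m[P_m]$ and $x'=\sum_n[Q_n]$ as in Lemma 3. Let $W_{mn}$ be the completion of the function equal to

- $\min(P_m,Q_n)$ on running plays;
- $P_mQ_n/f$ on completed plays, with $0/0=0$.

The completion exists because $P_mQ_n/f\le\min(P_m,Q_n)$. Its weight is $\lambda2^{-\max(m,n)-1}$, and these weights sum to $3\lambda$.

For fixed $m$, the flow $\sum_nW_{mn}$ is supported on $\operatorname{supp}P_m$ together with some failed plays, so it is well-founded. Its completed part is $P_m^\circ$, and its weight is at least $|W_{m0}|=|P_m|$. Apply Lemmas 2(b) and 5, and sum over $m$. Doing the same with $m$ and $n$ exchanged gives
$$x+2\lambda\bot\approx\sum_{m,n}[W_{mn}]\approx x'+2\lambda\bot .$$

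Choose a positive integer $r$ with $2\lambda/r\le c$. Scaling and adding a multiple of $\bot$ gives $\frac1rx+c\bot\approx\frac1rx'+c\bot$. Now replace the $r$ copies of $\frac1rx$ in $x+c\bot$ by $\frac1rx'$, one at a time. ∎

**Lemma 7.** *Let programs $M,N$ have traces $\sigma,\tau$ with $\sigma^\circ=\tau^\circ$. If $\sigma(k)\ne\tau(k)$ for some $k\in K$, then $M\approx N$.*

*Proof.* The hypothesis implies that
$$\mu:=\sum_{k\in K\cup V}\min(\sigma(k),\tau(k))<1 .$$
By Lemma 3, write $M=[P]+y$ with $P$ well-founded and $|P|>\mu$. The flow $Q=P\wedge\tau$ has the same weight and completed part as $P$, and $Q(\bot)\ge|P|-\mu>0$.

By Lemma 5, $M\approx[Q]+y$. So for every sufficiently small $c>0$, we have $M\approx x+c\bot$ for some $x$. By symmetry, $N\approx x'+c\bot$ for some $x'$, and we can use the same $c$. The elements $x,x'$ have equal weights and equal completed traces, so Lemma 6 applies. ∎

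*Proof of Theorem C.* Let $\sigma=\operatorname{tr}M$ and $\tau=\operatorname{tr}N$, with $\sigma^\circ=\tau^\circ$. Let $E$ be the set of prefix-minimal active plays $e$ such that $\sigma(ek)\ne\tau(ek)$ for some $k\in K$.

By induction on length, $\sigma$ and $\tau$ agree on every play with no proper prefix in $E$. For outputs in $K$ this follows from the definition of $E$, for outputs in $V$ from the hypothesis, and for $\bot$ from the flow equation. In particular, $\sigma(e)=\tau(e)>0$ for each $e\in E$.

By Lemma 1, there are programs $M_e,N_e$ with traces $\partial_e\sigma/\sigma(e)$ and $\partial_e\tau/\sigma(e)$. By Lemma 7, $M_e\approx N_e$.

Introduce a new constant $c_e$ for each $e\in E$. To *cut* a flow $P$, keep its values on the old plays with no proper prefix in $E$, assign $P(e)$ to $ec_e$, and assign zero to all other plays. Cutting preserves flows, weights, sums and well-foundedness. The flows $\sigma$ and $\tau$ have the same cut $\gamma$. By Lemma 3, $\gamma$ is a countable sum of well-founded flows. It is therefore the trace of a program $\Gamma$ over the enlarged signature.

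Induction on programs gives the substitution formula
$$\operatorname{tr}\big(\Gamma[M_e/c_e]_e\big)(t)=\gamma(t)+\sum_{t=us,\ s\ne\varepsilon}\ \sum_{e\in E}\gamma(uc_e)\,(\operatorname{tr}M_e)(s)$$
for plays $t$ without new constants. The right-hand side is $\sigma(t)$. Similarly, $\Gamma[N_e/c_e]_e$ has trace $\tau$. By Theorem A and congruence,
$$M\equiv\Gamma[M_e/c_e]_e\approx\Gamma[N_e/c_e]_e\equiv N. \qquad ∎$$

## 7. Continuous probabilistic choice

In this section, $K$ and all arities are countable. Let $\mathcal G$ be the Giry monad of probability measures on measurable spaces [9].

A *measurable model* is an Eilenberg–Moore algebra $\alpha\colon\mathcal G\mathbb A\to\mathbb A$ with algebra morphisms $k\colon\mathbb A^{\mathrm{Ar}(k)}\to\mathbb A$. For measurable $g\colon X\to\mathbb A$ and $\mu\in\mathcal GX$, write $\int g\,d\mu$ for $\alpha(\mathcal Gg(\mu))$. The condition on $k$ is then the continuous tensor law
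$$\int k(g_i)_i\,d\mu=k\Big(\int g_i\,d\mu\Big)_i. \tag{14}$$
Restricting to countable combinations of Dirac measures makes $\mathbb A$ a model in the earlier sense. Thus every program has a value in $\mathbb A$. One measurable model is $\mathrm{Strat}$, with pointwise integration and the $\sigma$-algebra generated by evaluation at plays.

A *measurable system* is a measurable map $\zeta\colon X\to\mathcal GHX$. It is *ranked* if there is a map $r$ from $X$ to a countable ordinal, with measurable fibres, such that for every $x$, $\zeta(x)$-almost every $(k,y)$ satisfies $r(y_i)<r(x)$ for all $i$.

In each measurable model, a ranked system has a unique measurable solution of
$$h(x)=\int k(h(y_i))_i\;d\zeta(x)(k,y).$$
Indeed, this equation defines $h$ measurably on each rank from its values on smaller ranks, and there are only countably many ranks. We call $h(x)$ the *value* of $x$. Its value in $\mathrm{Strat}$ is its trace.

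**Theorem D.** *Two states of ranked measurable systems have the same trace if and only if they have the same value in every measurable model.*

*Proof.* Fix a ranked system. Say that a program $M$ *represents* $\mu\in\mathcal GX$ if, in every measurable model, the value of $M$ is $\int h\,d\mu$. By the algebra laws, countable convex combinations of represented measures are represented.

We show by induction on the countable ordinal $\beta$ that every $\mu$ concentrated on ranks below $\beta$ is represented. Splitting $\mu$ by rank, we may assume that it is concentrated on a single rank $\beta'<\beta$.

Decompose the probability measure $\int\zeta\,d\mu$ on $HX$ as $\sum_kp_k\nu_k$, where $p_k>0$ and $\nu_k\in\mathcal G(X^{\mathrm{Ar}(k)})$. The $i$th marginal $\nu_{k,i}$ of $\nu_k$ is concentrated on ranks below $\beta'$. By induction, it is represented by a program $M_{k,i}$. The algebra laws and (14) give
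$$\int h\,d\mu=\sum_kp_k\int k(h(y_i))_i\,d\nu_k(y)
=\sum_kp_k\,k\Big(\int h\,d\nu_{k,i}\Big)_i .$$
Hence $\sum_kp_k\,k(M_{k,i})_i$ represents $\mu$, which completes the induction.

Applying this to Dirac measures, each state has a program with the same value in every measurable model, including $\mathrm{Strat}$. If two states have equal traces, so do their programs. By Theorem A, these programs have equal values in every model.

The converse follows by taking the model $\mathrm{Strat}$. ∎
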